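\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}
\title{The zero-radius limit for a rigid body of general form in a three-dimensional perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rigid body of size $\e$, of any shape and fixed density, moving freely in a three-dimensional Euler flow whose vorticity vanishes near the body. A lifespan independent of $\e$ is obtained, and the limit motion of the body is described. Taylor's added-mass law and an extension of it to spinning bodies are justified with error $O(\e)$.
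\end{abstract}

\section{Introduction}

This paper studies a small solid carried by an incompressible perfect fluid which fills the rest of $\R^3$. Let $\cS$ be the closure of a smooth bounded domain such that $\cF=\R^3\setminus\cS$ is connected and $\int_{\cS}y\,dy=0$. The fluid has density $1$, and the solid has a constant density $\rho>0$. Put $V=|\cS|$ and $m=\rho V$. At time $t$ the solid and the fluid occupy
$$\cS^\e(t)=h(t)+\e Q(t)\cS,\qquad \cF^\e(t)=\R^3\setminus\cS^\e(t),$$
where $h(t)\in\R^3$ and $Q(t)\in SO(3)$. The system is
\begin{alignat}{2}
&\p_tu+(u\cdot\nabla)u+\nabla p=0,\quad \di u=0,&\qquad&\text{in }\cF^\e(t),\label{1.1}\\
&u\cdot n=v\cdot n,&&\text{on }\p\cS^\e(t),\label{1.2}\\
&\e^3m\,h''=-\int_{\p\cS^\e(t)}p\,n\,d\sigma,\label{1.3}\\
&(J^\e\varpi)'=-\int_{\p\cS^\e(t)}(x-h)\times p\,n\,d\sigma,\label{1.4}
\end{alignat}
with $u\to0$ at infinity. Here $u$ and $p$ are the velocity and the pressure of the fluid, $n$ is the unit normal pointing into the fluid, and $J^\e(t)$ is the inertia matrix of $\cS^\e(t)$. The angular velocity $\varpi$ is defined by $Q'=[\varpi]Q$, where $[a]y=a\times y$, and $v=h'+\varpi\times(x-h)$ is the velocity of the solid. For fixed $\e$, smooth solutions exist locally in time; see \cite{RR} for a ball and \cite{WZ} for a general shape. Our question is what happens as $\e\to0$.

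When the fluid is viscous, this limit has been studied in three dimensions by He and Iftimie \cite{HI}, He and Su \cite{HS}, and Bravin and Ne\v casov\'a \cite{BN}. In the regime of \cite{BN} the body ends up moving with the fluid. You \cite{Y} lets the viscosity vanish together with the size, in a regime where the fluid no longer influences the body.

When the fluid is inviscid, the theory is mostly two-dimensional. Glass, Lacave and Sueur treated a body of fixed mass in \cite{GLS1} and a body of vanishing mass in \cite{GLS2}. Bounded domains and several bodies were considered in \cite{GMS,GS}; see also the survey \cite{S}. For light bodies these works use a nonzero circulation, which turns the body into a point vortex. In three dimensions, Glass, Meyer and Sueur \cite{GMeS} studied a thin rigid loop with fixed length, inertia and circulation. To our knowledge, the limit of a body shrinking to a point in a three-dimensional perfect fluid has not been established.

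On the other hand, there is a classical prediction, which goes back to Taylor \cite{T} and was extended by Auton, Hunt and Prud'homme \cite{AHP}. A small sphere in a locally irrotational stream $U$ should obey
\begin{equation}\label{1.5}
(m+m_a)\,h''=(V+m_a)\,D_tU(t,h),\qquad D_tU=\p_tU+(U\cdot\nabla)U,
\end{equation}
where $m_a=V/2$ is its added mass. Galper and Miloh \cite{GM} derived Hamiltonian equations for a body of any shape in a prescribed potential flow.

Here we carry out the limit in the coupled system (\ref{1.1})--(\ref{1.4}), for every shape and density. There are two difficulties. First, $\nabla u$ is of order $1/\e$ near the body, so the local theory gives no uniform lifespan. Second, the torque makes the body tumble on the time scale $\e$, following Kirchhoff's equations, which are in general not integrable \cite{KO}. As in \cite{GLS2}, we assume that the vorticity is away from the body, and we split $u$ into a whole-space field and a potential correction. The first part solves a regular perturbation of the Euler equations. The body solves an exact Lagrangian system driven by this part, and its energy gives bounds uniform in $\e$. The balance of angular impulse then shows that, however the body tumbles, its mean velocity relative to the fluid is parallel to its linear impulse.

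\section{Rescaled equations and main results}

For a smooth divergence free field $f$ on $\cS$, let $\phi[f]$ be the harmonic function in $\cF$ which vanishes at infinity and satisfies $\p_n\phi[f]=f\cdot n$. The total inertia is the symmetric positive definite $6\times6$ matrix $\cM$ defined by
\begin{equation}\label{2.1}
\cM(\ell,\Omega)\cdot(\ell,\Omega)=\rho\int_{\cS}|\ell+\Omega\times y|^2+\int_{\cF}|\nabla\phi[\ell+\Omega\times y]|^2,\qquad
\cM=\begin{pmatrix}A&B\\B^T&D\end{pmatrix}.
\end{equation}
Thus $A-mI$ is the added-mass matrix. Velocities and impulses will always be related by $(\gamma,\Pi)=\cM(\ell,\Omega)$. In a fluid at rest, the body $\cS$ obeys Kirchhoff's equations \cite{L}
\begin{equation}\label{2.2}
\gamma'=\gamma\times\Omega,\qquad \Pi'=\Pi\times\Omega+\gamma\times\ell .
\end{equation}
They conserve the energy $K=\frac12\cM^{-1}(\gamma,\Pi)\cdot(\gamma,\Pi)$, the modulus $r=|\gamma|$ and, when $r>0$, the spin $\kappa=\Pi\cdot\hat\gamma$, where $\hat\gamma=\gamma/r$.

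Let $U_0\in H^3(\R^3)$ be divergence free, and let $U\in C([0,T^*);H^3(\R^3))$ be the maximal solution of the Euler equations with this initial value. Denote
$$\Sigma(t)=\supp\curl U(t).$$
For a solution of (\ref{1.1})--(\ref{1.4}), introduce the rescaled variables
\begin{equation}\label{2.3}
\ell=Q^T\big(h'-U(t,h)\big),\qquad \Omega=\e Q^T\varpi,\qquad P=Q\gamma,\qquad E=K(\gamma,\Pi).
\end{equation}
So $P$ is the impulse of the body relative to the stream. We add a superscript $\e$ when needed.

The initial values $h_0\notin\Sigma(0)$, $Q_0$, $\ell_0$, $\Omega_0$ are arbitrary and independent of $\e$. They determine $\gamma_0,\Pi_0,P_0,E_0$. For the fluid we take
\begin{equation}\label{2.4}
u(0)=U_0+\nabla\Phi_0,
\end{equation}
where $\Phi_0$ is the decaying harmonic function in $\cF^\e(0)$ for which (\ref{1.2}) holds. Thus $u(0)$ has the vorticity of $U_0$, and no circulation around any handles of the body. Let $[0,T^\e)$ be the maximal interval of existence of the $H^3$ solution.

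Fix $0<T<T^*$ and $0<\delta<\dist(h_0,\Sigma(0))$, and set
$$\tau^\e=\sup\big\{t<\min(T,T^\e):\ \dist(h^\e(t'),\Sigma(t'))>\delta\ \text{ for all }t'\le t\big\}.$$
The first result says that the solution persists until time $T$, unless the body first comes within distance $\delta$ of the vorticity.

\begin{thm}\label{t1}
There is a constant $C$ such that, for all small $\e$, we have $C^{-1}\le\tau^\e<T^\e$. Moreover, on $[0,\tau^\e]$,
$$|(h^\e)'|+|\Omega^\e|\le C,\qquad \|u^\e-U\|_{L^2(\cF^\e(t))}\le C\e^{3/2},$$
$$|u^\e-U|\le C\e^3\big(1+(\e+|x-h^\e|)^{-3}\big)\quad\text{in }\cF^\e(t).$$
\end{thm}

For $x\notin\Sigma(t)$, where $\nabla U$ is a symmetric matrix, define
\begin{equation}\label{2.5}
F(t,x,P)=-\nabla U(t,x)P+(V-m)D_tU(t,x).
\end{equation}

\begin{thm}\label{t2}
Every sequence $\e\to0$ has a subsequence along which $\tau^\e\to\tau>0$ and $(h^\e,P^\e,E^\e)\to(\bar h,\bar P,\bar E)$ locally uniformly on $[0,\tau)$. The limit is Lipschitz and starts from $(h_0,P_0,E_0)$. Either $\tau=T$ or $\dist(\bar h(\tau),\Sigma(\tau))=\delta$. There is $\bar s\in L^\infty(0,\tau;\R^3)$ such that, almost everywhere,
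\begin{equation}\label{2.6}
\bar h'=U(t,\bar h)+\bar s,\qquad \bar P'=F(t,\bar h,\bar P),\qquad \bar P\times\bar s=0,\qquad \bar E'=\bar s\cdot\bar P'.
\end{equation}
For almost every $t$ with $\bar P(t)\ne0$,
\begin{equation}\label{2.7}
\bar s=\lambda\bar P,\qquad \lambda(t)=|\bar P(t)|^{-2}\int\gamma\cdot\ell\,d\nu_t,
\end{equation}
where $\nu_t$ is a probability measure, invariant under (\ref{2.2}) and carried by $\{r=|\bar P(t)|,\ K=\bar E(t)\}$.
\end{thm}

So wherever $\bar P\neq0$, the shape acts on the limit trajectory only through $V$, $m$ and the scalar $\lambda$. If $B=0$, this scalar lies between the extreme eigenvalues of $A^{-1}$.

We next determine $\lambda$ in three situations. The last one needs a definition. The leaves $\mathcal O_{r,\kappa}\subset\R^6$, on which $r>0$ and $\kappa$ are constant, are four-dimensional symplectic manifolds, and (\ref{2.2}) is Hamiltonian on each of them. Let $z_*(r,\kappa)$ be a smooth family of nondegenerate local minimum points of $K$ on $\mathcal O_{r,\kappa}$, defined for $(r,\kappa)$ in an open set $\mathcal D$. Put $E_*(r,\kappa)=K(z_*)$. Since $K-E_*(r,\kappa)$ has a local minimum in $\R^6$ at $z_*$, its gradient vanishes there. This gives
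\begin{equation}\label{2.8}
\Omega=\alpha\hat\gamma,\qquad \ell\cdot\hat\gamma=\p_rE_*\qquad\text{at }z_*,\qquad\text{where }\alpha=\p_\kappa E_*.
\end{equation}
Hence $z_*$ is a stable steady screw motion with rotation rate $\alpha$. The linearization of (\ref{2.2}) on the leaf has eigenvalues $\pm i\beta_1,\pm i\beta_2$ with $\beta_j>0$. We call the family \emph{non-resonant} if, throughout $\mathcal D$,
\begin{equation}\label{2.9}
\alpha\ne0,\qquad |\alpha|\notin\{\beta_1,\beta_2\},\qquad 2|\alpha|\notin\{\beta_1,\beta_2\}.
\end{equation}
Let $\mu$ be the largest eigenvalue of $A$, and let $\mathcal V$ be its eigenspace.

\begin{thm}\label{t3}
Assume one of the following.
\begin{itemize}
\item[(i)] (Isotropic body, any data.) $A=\mu I$ and $B=0$.
\item[(ii)] (Broadside release.) $\ell\cdot B\ell=0$ for all $\ell\in\mathcal V$, and the data satisfy $0\neq\ell_0\in\mathcal V$, $\Omega_0=0$.
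\item[(iii)] (Screw motion.) $(\gamma_0,\Pi_0)=z_*(r_0,\kappa_0)$ for a non-resonant family.
\end{itemize}
Set $\lambda(r)=1/\mu$ in cases (i), (ii), and $\lambda(r)=r^{-1}\p_rE_*(r,\kappa_0)$ in case (iii). Suppose that the solution of
\begin{equation}\label{2.10}
\bar h'=U(t,\bar h)+\lambda(|\bar P|)\bar P,\qquad \bar P'=F(t,\bar h,\bar P),\qquad(\bar h,\bar P)(0)=(h_0,P_0)
\end{equation}
exists on $[0,T]$, $T<T^*$, with $\bar h(t)\notin\Sigma(t)$. Suppose also that $\bar P(t)\ne0$ in case (ii), and that $(|\bar P(t)|,\kappa_0)\in\mathcal D$ in case (iii). Then $T^\e>T$ for all small $\e$, and
$$\sup_{[0,T]}\big(|h^\e-\bar h|+|P^\e-\bar P|\big)\le C\e .$$
\end{thm}

\begin{rem}
When $\lambda=1/\mu$, eliminating $\bar P$ from (\ref{2.10}) gives exactly (\ref{1.5}), with $m_a=\mu-m$. Case (i) covers the ball and all bodies with the full symmetry of a cube or of a regular tetrahedron. Case (ii) covers all centrally symmetric bodies, for which $B=0$. Such a body keeps turning its broad side to the relative stream, and it follows Taylor's law with its largest added mass.
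\end{rem}

\begin{rem}
Non-resonant families exist for every body for which $\mu$ is simple; see Proposition \ref{p7}.
\end{rem}

\begin{rem}
For general data, $\lambda$ is not determined by the shape and $\bar P$. Take $U=0$, so that the motion is (\ref{2.2}) in the time $t/\e$. Take an ellipsoid with $A=\mathrm{diag}(\mu_1,\mu_2,\mu_3)$, $\mu_1>\mu_2$, and the data $\Omega_0=0$, $\gamma_0=r(\cos\theta_0,\sin\theta_0,0)$. The polar angle $\theta$ of $\gamma$ swings like a pendulum, and $\lambda$ is the time average of $\mu_1^{-1}\cos^2\theta+\mu_2^{-1}\sin^2\theta$. As $\theta_0$ runs through $[0,\pi/2]$, this average takes every value in $[\mu_1^{-1},\mu_2^{-1}]$, while $Q_0$ can be chosen to keep $P_0$ fixed.
\end{rem}

\begin{rem}
Two questions are left open. Outside Theorem \ref{t3}, we do not claim that $\lambda$ is unique or that the whole sequence converges. Also, our results stop when the body reaches the vorticity, so they do not concern the lift force of \cite{AHP}.
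\end{rem}

The rest of the paper is arranged as follows. Section 3 contains the splitting of the velocity and the Lagrangian form of Newton's laws. The a priori estimates and Theorem \ref{t1} are proved in Section 4. In Section 5 the equations of the body are separated into slow and fast parts. Theorem \ref{t2} is proved in Section 6, and Theorem \ref{t3} in Section 7.

\section{Preliminaries}

Constants may depend on $\cS,\rho,U,T,\delta$ and the initial data, but not on $\e$. We assume $\e\cS\subset B(0,\delta/8)$. The Leray projector of $\R^3$ is denoted by $\mathbb P$.

We use the following local theory from \cite[Theorem 2.4 and Section 5]{WZ}.

\begin{lem}\label{l1}
Fix $\e$. For a divergence free initial velocity in $H^3$ satisfying (\ref{1.2}), the system (\ref{1.1})--(\ref{1.4}) has a unique local solution with $h',\varpi\in C^1$ and, after a change of variables that fixes the domain, $u\in C_tH^3$ and $\nabla p\in C_tH^2$. The existence time is bounded below in terms of the initial value of $\|u\|_{H^3}+|h'|+|\varpi|$. In particular, this quantity is unbounded on $[0,T^\e)$ if $T^\e<\infty$.
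\end{lem}

For divergence free fields on $\cS$, put
$$\langle f,g\rangle_*=\int_{\cS}f\cdot g+\int_{\cF}\nabla\phi[f]\cdot\nabla\phi[g],\qquad \|f\|_*^2=\langle f,f\rangle_* .$$
Since $f\cdot n$ has mean zero, the standard estimates for the exterior Neumann problem give
\begin{equation}\label{3.1}
|\nabla^j\phi[f](y)|\le C_j\|f\|_{C^{j+1}(\cS)}(1+|y|)^{-2-j},\qquad y\in\cF,\ j\ge0.
\end{equation}

Let $\omega=\curl u$, extended by zero to the body. Its support is transported by the flow of $u$. In the rest of this section, $I=[0,t_1)\subset[0,T^\e)$ is an interval on which
\begin{equation}\label{3.2}
\dist(h(t),\supp\omega(t))>\delta/2 .
\end{equation}
Define on $I\times\R^3$
\begin{equation}\label{3.3}
w(t)=U_0-\int_0^t\mathbb P(\omega\times u)\,dt'.
\end{equation}

\begin{lem}\label{l2}
We have $w\in C(I;H^3)\cap C^1(I;L^2)$, $\di w=0$ and $\curl w=\omega$. The fields $w$ and $\p_tw$ are gradients of harmonic functions in $B(h,\delta/2)$. Moreover, $u=w+\nabla\Phi$ in $\cF^\e(t)$, with
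\begin{equation}\label{3.4}
\Phi(t,x)=\e\,\phi[z-w_\e]\Big(\frac{Q^T(x-h)}{\e}\Big),
\end{equation}
where $z(y)=Q^Th'+\Omega\times y$ and $w_\e(y)=Q^Tw(t,h+\e Qy)$.
\end{lem}

\begin{proof}
By (\ref{3.2}), $\omega\in C(I;H^2(\R^3))$, and $\p_t\omega+\curl(\omega\times u)=0$ holds in all of $\R^3$. Hence $\curl w=\omega$, and the assertions on $w$ follow.

The field $u-w$ is square integrable, divergence free and curl free in the fluid. Its time derivative
$$\p_t(u-w)=-\nabla\big(p+\tfrac12|u|^2\big)-(\mathrm{Id}-\mathbb P)(\omega\times u)$$
is a gradient. So its circulations along closed curves are constant in time, and they vanish by (\ref{2.4}). Therefore $u-w=\nabla\Phi$, with $\Phi$ harmonic and decaying. By (\ref{1.2}), $\p_n\Phi=(v-w)\cdot n$, and (\ref{3.4}) follows by scaling.
\end{proof}

The next lemma is a form of Lagally's theorem. For a prescribed potential flow such formulas are classical \cite{L,LM,GM}. We give the proof, since we need an exact identity for the coupled system.

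\begin{lem}\label{l3}
Regard $w$ as a given field. Then $(h,Q)$ solves on $I$ the Euler--Lagrange equations of
\begin{equation}\label{3.5}
L(t,h,Q,h',Q')=\frac{\rho-1}2\int_{\cS}|z|^2+\frac12\|z-w_\e\|_*^2,
\end{equation}
where $z$ and $w_\e$ are as in Lemma \ref{l2} and $\e Q'=Q[\Omega]$.
\end{lem}

\begin{proof}
Write $S=\cS^\e(t)$, and write $w=\nabla\varphi$ near $S$. In the original variables,
$$\mathcal L:=\e^3L=\frac{\rho-1}2\int_S|v|^2+\frac12\int_S|v-\nabla\varphi|^2+\frac12\int_{\R^3\setminus S}|\nabla\Phi|^2 .$$
Fix a rigid field $Z$, independent of time. Newton's laws say that $\frac d{dt}\int_S\rho v\cdot Z=-\int_{\p S}p\,Z\cdot n$. Near $\p S$ we have $u=\nabla\psi$ with $\psi=\varphi+\Phi$, and $p=-\p_t\psi-\frac12|u|^2$ up to a function of $t$. Extend $\psi$ smoothly into $S$. The transport theorem and (\ref{1.2}) give
$$\frac d{dt}\int_{\p S}\psi\,Z\cdot n=\frac d{dt}\int_SZ\cdot\nabla\psi=\int_{\p S}\big(\p_t\psi\,Z\cdot n+(Z\cdot u)(u\cdot n)\big).$$
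Consequently,
\begin{equation}\label{3.6}
\frac d{dt}\Big(\int_S\rho v\cdot Z-\int_{\p S}\psi\,Z\cdot n\Big)=\int_{\p S}\Big(\frac12|u|^2Z-(Z\cdot u)u\Big)\cdot n .
\end{equation}

If $g$ is a harmonic gradient, then $\frac12|g|^2Z-(Z\cdot g)g$ is divergence free, because $\nabla Z$ is antisymmetric. Apply this to $g=w$ inside $S$ and to $g=\nabla\Phi$ outside $S$. Only the cross terms remain on the right of (\ref{3.6}). They are the flux of $\nabla\Phi\times(Z\times w)-\eta\nabla\Phi$, where $\eta=Z\cdot w$ is harmonic near $S$. Since $\curl(Z\times w)=-\nabla\eta$, this flux equals
\begin{equation}\label{3.7}
\int_{\p S}\big(\Phi\,\p_n\eta-\eta\,\p_n\Phi\big).
\end{equation}

We now identify both sides. By Green's formula, the derivative of $\mathcal L$ with respect to $v$ in the direction $Z$ is
$$\int_S(\rho v-w)\cdot Z-\int_{\p S}\Phi\,Z\cdot n,$$
which is the bracket on the left of (\ref{3.6}). The derivative of $\mathcal L$ with respect to $\varphi$ in the direction $\eta$ is
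$$-\int_S(v-w)\cdot\nabla\eta+\int_{\p S}\Phi\,\p_n\eta,$$
which is (\ref{3.7}). Let $g_\theta$ be the flow of $Z$. Moving the body and its velocity by $g_\theta$ has the same effect on $\mathcal L$ as replacing $\varphi$ by $\varphi\circ g_\theta$, and $\frac d{d\theta}\varphi\circ g_\theta|_{\theta=0}=\eta$. So (\ref{3.6}) is the Euler--Lagrange equation in the direction generated by $Z$. These directions span the tangent space of $\R^3\times SO(3)$.
\end{proof}

\section{A priori estimates and the lifespan}

Let $I=[0,t_1)$ be the maximal subinterval of $[0,\tau^\e)$ on which (\ref{3.2}) holds together with
\begin{equation}\label{4.1}
\|w-U\|_{H^2}+\|\nabla(w-U)\|_{L^\infty}<1,\qquad |h'|+|\Omega|<\e^{-1}.
\end{equation}
It is not empty for small $\e$. Put $\Lambda=1+\sup_I(|h'|+|\Omega|)$, so that $\Lambda\e^3\le2\e^2$.

\begin{prop}\label{p4}
On $I$ we have $\|w\|_{H^3}\le C$ and
\begin{equation}\label{4.2}
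\|w-U\|_{H^2}+\|\p_t(w-U)\|_{L^2}\le C\Lambda\e^3 .
\end{equation}
Every point of $\supp\omega(t)$ lies within distance $C\Lambda\e^3$ of $\Sigma(t)$.
\end{prop}

\begin{proof}
The field $w$ is bounded in $L^2$ and harmonic in $B(h,\delta/2)$. So all derivatives of $w_\e$ are bounded on $\cS$. By (\ref{3.1}) and (\ref{3.4}),
\begin{equation}\label{4.3}
|\nabla^j\Phi|\le C_j\Lambda\e^3(\e+|x-h|)^{-2-j}.
\end{equation}
Choose a smooth function $\chi$ supported in $B(0,\delta/2)$ and equal to $1$ on $B(0,\delta/4)$. Let $b=(1-\chi(x-h))\nabla\Phi$, extended by zero to the body. Then $\|b\|_{W^{4,\infty}(\R^3)}\le C\Lambda\e^3$, and $u=w+b$ on $\supp\omega$. Using
$$\omega\times b=(b\cdot\nabla)w+\sum_jw_j\nabla b_j-\nabla(b\cdot w),$$
we can rewrite (\ref{3.3}) as
\begin{equation}\label{4.4}
\p_tw+\mathbb P\Big[\big((w+b)\cdot\nabla\big)w+\sum_jw_j\nabla b_j\Big]=0\qquad\text{in }\R^3 .
\end{equation}
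The usual commutator estimates \cite[Chapter 3]{MB} give
$$\frac d{dt}\|w\|_{H^3}\le C\big(\|\nabla w\|_{L^\infty}+\|b\|_{W^{4,\infty}}\big)\|w\|_{H^3}.$$
Hence $\|w\|_{H^3}\le C$, by (\ref{4.1}).

The difference $g=w-U$ vanishes at $t=0$ and satisfies
$$\p_tg+\mathbb P\Big[(w\cdot\nabla)g+(g\cdot\nabla)U+(b\cdot\nabla)w+\sum_jw_j\nabla b_j\Big]=0 .$$
Therefore
$$\frac d{dt}\|g\|_{H^2}\le C\big(\|w\|_{H^3}+\|U\|_{H^3}\big)\|g\|_{H^2}+C\|b\|_{W^{3,\infty}}\|w\|_{H^3}.$$
Gronwall's inequality bounds $\|g\|_{H^2}$, and the equation then bounds $\|\p_tg\|_{L^2}$. This proves (\ref{4.2}).

Finally, a point of $\supp\omega(t)$ lies on a trajectory of $w+b$ starting in $\Sigma(0)$. We have $\|w+b-U\|_{L^\infty}\le C\Lambda\e^3$, and $U$ is Lipschitz. So this trajectory stays within $C\Lambda\e^3$ of the trajectory of $U$ with the same initial point.
\end{proof}

The Euler equations give $U\in C^2([0,T];L^2)$. Also, $U$ and its time derivatives are harmonic in $B(h,\delta)$. Interior estimates for harmonic functions thus give, on $B(h,\delta/4)$ and for all $j\ge0$,
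\begin{equation}\label{4.5}
|\nabla^j\p_t^iU|\le C_j\quad(i\le2),\qquad |\nabla^j\p_t^i(w-U)|\le C_j\Lambda\e^3\quad(i\le1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\mathsf v=(Q^Th',\Omega)$. By (\ref{2.1}) and (\ref{3.5}),
\begin{equation}\label{4.6}
L=\tfrac12\cM\mathsf v\cdot\mathsf v-a\cdot\mathsf v+a_0,\qquad a\cdot\mathsf v=\langle z,w_\e\rangle_*,\qquad a_0=\tfrac12\|w_\e\|_*^2 .
\end{equation}
The coefficients $a$ and $a_0$ are functions of $(t,h,Q)$. By (\ref{4.5}), they and their partial derivatives in $t$ are bounded. The energy identity for the Lagrangian system of Lemma \ref{l3} reads
$$\frac d{dt}\Big(\tfrac12\cM\mathsf v\cdot\mathsf v-a_0\Big)=\p_ta\cdot\mathsf v-\p_ta_0 .$$
Its right side is at most $C(1+|\mathsf v|)$, so $\Lambda\le C$.

Proposition \ref{p4} and Agmon's inequality now give
$$\|\nabla(w-U)\|_{L^\infty}\le C\|w-U\|_{H^2}^{1/2}\|w-U\|_{H^3}^{1/2}\le C\e^{3/2},$$
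as well as $\dist(h,\supp\omega)\ge\delta-C\e^3$. For small $\e$, the conditions (\ref{3.2}) and (\ref{4.1}) therefore hold with a margin on $I$. By continuity, $t_1=\tau^\e$.

For fixed $\e$, the bound on $\|w\|_{H^3}$ and (\ref{4.3}) bound $\|u\|_{H^3}$ on $I$. Lemma \ref{l1} then gives $\tau^\e<T^\e$. Both $h$ and $\Sigma$ move with bounded speed, so $\tau^\e\ge C^{-1}$. The estimates on $u-U=(w-U)+\nabla\Phi$ follow from (\ref{4.2}) and (\ref{4.3}).
\end{proof}

\section{The slow and fast equations of the body}

We work on $[0,\tau^\e]$. From now on $U$, $\nabla U$ and $\p_tU$ are evaluated at $(t,h)$. By (\ref{4.5}),
$$w_\e=Q^TU+\e\,Q^T\nabla U\,Qy+O(\e^2).$$
Since $z=Q^TU+\ell+\Omega\times y$ and $\int_{\cS}y\,dy=0$, we obtain
\begin{equation}\label{5.1}
L=\tfrac12\cM(\ell,\Omega)\cdot(\ell,\Omega)+(m-V)\big(U\cdot h'-\tfrac12|U|^2\big)-\e W+O(\e^2),
\end{equation}
where
\begin{equation}\label{5.2}
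W=\langle\ell+\Omega\times y,\ Q^T\nabla U\,Qy\rangle_* .
\end{equation}
The remainders remain $O(\e^2)$ after one differentiation in $t$, $h$, $Q$ or the velocities.

It is convenient to modify the variables (\ref{2.3}) slightly. Let $\xi=\p L/\p h'$ and $\Pi=\p L/\p\Omega$ be the canonical momenta, and redefine
$$P=\xi+(V-m)U,\qquad \gamma=Q^TP,\qquad (\ell,\Omega)=\cM^{-1}(\gamma,\Pi),\qquad s=Q\ell .$$
By (\ref{5.1}), each of $P,\gamma,\Pi,\ell,\Omega$ changes by $O(\e)$. This affects none of the statements to be proved.

By (\ref{4.6}), the Hamiltonian is $H=\frac12\cM^{-1}(\mathsf m+a)\cdot(\mathsf m+a)-a_0$, with $\mathsf m=(Q^T\xi,\Pi)$. Expanding it by means of (\ref{5.1}) gives
\begin{equation}\label{5.3}
H=K(\gamma,\Pi)+G+\e W+O(\e^2),\qquad G=\xi\cdot U+\tfrac12(V-m)|U|^2,
\end{equation}
where the remainder can again be differentiated once. For a function $f$ of $(t,h,\xi,Q,\Pi)$, define $\p_Qf\in\R^3$ by
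$$\p_Qf\cdot y=\frac d{d\theta}f(t,h,\xi,Qe^{\theta[y]},\Pi)\Big|_{\theta=0}.$$
Hamilton's equations are
\begin{equation}\label{5.4}
h'=\p_\xi H,\quad \xi'=-\p_hH,\quad \e Q'=Q[\p_\Pi H],\quad \e\Pi'=\Pi\times\p_\Pi H-\p_QH .
\end{equation}

\begin{prop}\label{p5}
Write $F=F(t,h,P)$. There is a function $\mathcal R=O(1)$ such that
\begin{align}
&h'=U+s+O(\e),\qquad P'=F+O(\e),\label{5.5}\\
&\e Q'=Q[\Omega]+O(\e),\label{5.6}\\
&\e\gamma'=\gamma\times\Omega+O(\e),\qquad \e\Pi'=\Pi\times\Omega+\gamma\times\ell+O(\e),\label{5.7}\\
&\e(Q\Pi)'=P\times s-\e Q\,\p_QW+O(\e^2),\label{5.8}\\
&(K+\e\mathcal R)'=s\cdot F+O(\e).\label{5.9}
\end{align}
\end{prop}

\begin{proof}
Since $\nabla U$ is symmetric, we have
$$\p_\xi K=s,\quad \p_\Pi K=\Omega,\quad \p_QK=-\gamma\times\ell,\quad \p_hK=(V-m)\nabla U\,s,$$
$$\p_tK=(V-m)\,s\cdot\p_tU,\quad \p_\xi G=U,\quad \p_hG=\nabla U\,P .$$
So $h'=U+s+O(\e)$ and $\xi'=-\nabla U(P+(V-m)s)+O(\e)$. It follows that
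$$P'=\xi'+(V-m)(\p_tU+\nabla U\,h')=F+O(\e).$$
The relations (\ref{5.6}) and (\ref{5.7}) follow from (\ref{5.4}) and $\gamma=Q^TP$. The last two equations of (\ref{5.4}) give $\e(Q\Pi)'=-Q\,\p_QH$, which is (\ref{5.8}).

Finally, define $\mathcal R$ by $K+\e\mathcal R=H-G$. Since $H'=\p_tH$,
\begin{align*}
(H-G)'&=\p_tK-\p_hG\cdot h'-\p_\xi G\cdot\xi'+O(\e)\\
&=(V-m)\,s\cdot\p_tU-(U+s)\cdot\nabla U\,P+U\cdot\nabla U\big(P+(V-m)s\big)+O(\e)\\
&=s\cdot F+O(\e).\qedhere
\end{align*}
\end{proof}

\section{The convergence of solutions}

\begin{proof}[Proof of Theorem \ref{t2}]
By (\ref{5.5}) and (\ref{5.9}), the functions $h^\e$, $P^\e$ and $K+\e\mathcal R$ are Lipschitz, uniformly in $\e$. Along a subsequence, $\tau^\e\to\tau\geq C^{-1}$, and these functions converge locally uniformly on $[0,\tau)$. The function $(t,x)\mapsto\dist(x,\Sigma(t))$ is Lipschitz when $\Sigma$ is not empty, which gives the alternative at $t=\tau$.

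We may also assume that $s^\e\rightharpoonup\bar s$ weakly-$*$, and that the bounded sequence $(\gamma^\e,\Pi^\e)$ generates a Young measure $(\nu_t)$. Since $F(t,h^\e,P^\e)$ converges locally uniformly, we can pass to the limit in (\ref{5.5}) and (\ref{5.9}). By (\ref{5.8}),
$$P^\e\times s^\e=\e(Q^\e\Pi^\e)'+O(\e)\longrightarrow0$$
in the sense of distributions. This proves (\ref{2.6}).

Both $|\gamma^\e|=|P^\e|$ and $K(\gamma^\e,\Pi^\e)$ converge locally uniformly, so $\nu_t$ is carried by the stated set. Let $\mathcal K$ be the vector field of (\ref{2.2}). For $g\in C^1(\R^6)$, (\ref{5.7}) gives
$$\e\frac d{dt}g(\gamma^\e,\Pi^\e)=(\mathcal Kg)(\gamma^\e,\Pi^\e)+O(\e).$$
Using a countable dense set of functions $g$, we conclude that, for almost every $t$, $\int\mathcal Kg\,d\nu_t=0$ for all $g\in C^1$. Applying this to $g$ composed with the flow of $\mathcal K$ shows that $\nu_t$ is invariant. Finally, $s^\e\cdot P^\e=\gamma^\e\cdot\ell^\e$ gives $\bar s\cdot\bar P=\int\gamma\cdot\ell\,d\nu_t$. Together with $\bar P\times\bar s=0$, this is (\ref{2.7}).
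\end{proof}

\section{Uniqueness of the limit and the rate of convergence}

In this section we prove Theorem \ref{t3}. The argument combines the energy--Casimir method with one step of averaging, both classical tools; see \cite{AKN} for the latter.

Choose $\delta$ with $\dist(\bar h(t),\Sigma(t))\ge2\delta$ on $[0,T]$. Fix a small $d\in(0,\delta/4)$, independent of $\e$. We work on the maximal interval $[0,t_2]\subset[0,\tau^\e]$ on which
\begin{equation}\label{7.1}
|h-\bar h|+|P-\bar P|\le d,
\end{equation}
and on which, in case (iii), also
\begin{equation}\label{7.2}
|\kappa-\kappa_0|+|(\gamma,\Pi)-z_*(r,\kappa)|\le d .
\end{equation}
Here $r=|P|=|\gamma|$. In cases (ii) and (iii), $r$ is bounded below if $d$ is small. Our aim is the estimate
\begin{equation}\label{7.3}
\Big|\int_0^t\big(s-\lambda(r)P\big)\,dt'\Big|\le C\e,\qquad 0\le t\le t_2 .
\end{equation}
In case (i), $s=P/\mu$ identically, so (\ref{7.3}) is trivial.

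In case (ii) put $E_*(r,\kappa)=r^2/(2\mu)$. In cases (ii) and (iii), define the excess energy
$$\cE=K-E_*(r,\kappa).$$
We shall see that $\cE\ge0$. By the choice of the data, $\cE(0)=O(\e)$. We write $f\approx g$ if
$$\Big|\int_0^t(f-g)\,dt'\Big|\le C\Big(\e+\int_0^t\cE\,dt'\Big)\qquad\text{for all }t\le t_2 .$$
A function of $t$ is called \emph{slow} if it and its derivative are bounded uniformly in $\e$. The following rules will be used:
\begin{itemize}
\item[(a)] If $f=O(\cE+\e)$, or if $f=\e g'$ with $g$ bounded, then $f\approx0$.
\item[(b)] If $f\approx0$ and $a$ is slow, then $af\approx0$. This follows by an integration by parts.
\end{itemize}
By (\ref{4.5}) and (\ref{5.5}), the functions $P$, $r$, $\nabla U$ and $F$ are slow. By (\ref{5.8}), we have
\begin{equation}\label{7.4}
P\times s\approx0 .
\end{equation}

\begin{lem}\label{l7a}
In case (ii), $\cE\ge0$ and $\ell\cdot\hat\gamma\approx\p_rE_*$.
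\end{lem}

\begin{proof}
Since $\ell=A^{-1}(\gamma-B\Omega)$, we have
\begin{equation}\label{7.5}
2K-\frac{r^2}\mu=\gamma\cdot(A^{-1}-\mu^{-1})\gamma+\Omega\cdot(D-B^TA^{-1}B)\Omega .
\end{equation}
The last matrix is positive definite. So $\cE$ is comparable to $\dist(\gamma,\mathcal V)^2+|\Omega|^2$.

Let $\pi$ be the orthogonal projection onto $\mathcal V$. By assumption, $\pi B^T\pi$ is antisymmetric. Hence $B^T\pi-\pi B(I-\pi)$ is antisymmetric, and it agrees with $B^T$ on $\mathcal V$. So there is a constant vector $q$ such that $B^Ty=y\times q$ for $y\in\mathcal V$. Therefore
$$\gamma\cdot\ell=\gamma\cdot A^{-1}\gamma-A^{-1}\gamma\cdot B\Omega=\frac{r^2}\mu+\frac1\mu\,q\cdot(\gamma\times\Omega)+O(\cE).$$
By (\ref{5.7}) and rule (a), $\gamma\times\Omega\approx0$. It remains to divide by the slow function $r$.
\end{proof}

\begin{lem}\label{l7b}
In case (iii), if $d$ is small, then $\cE\ge0$, the spin $\kappa$ is slow, $\ell\cdot\hat\gamma\approx\p_rE_*$ and $\kappa'\approx0$.
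\end{lem}

\begin{proof}
The points $z_*(|\bar P(t)|,\kappa_0)$, $0\le t\le T$, form a compact arc or a single point. On a contractible neighborhood of this set, choose smooth coordinates $(r,\kappa,\zeta)$, $\zeta\in\R^4$, such that $z_*(r,\kappa)$ corresponds to $\zeta=0$. For small $d$ the solution stays in this neighborhood. By nondegeneracy, $\cE$ is comparable to $|\zeta|^2$.

Since $\kappa=Q\Pi\cdot P/r$, the equations (\ref{5.5}) and (\ref{5.8}) give
\begin{equation}\label{7.6}
\kappa'=\frac1r\,F\cdot Q(\Pi-\kappa\hat\gamma)-\hat\gamma\cdot\p_QW+O(\e).
\end{equation}
In particular $\kappa$ is slow, and so is every smooth function of $(r,\kappa)$. By (\ref{5.7}),
\begin{equation}\label{7.7}
\e\zeta'=N\zeta+O(\cE+\e),
\end{equation}
where the matrix $N=N(r,\kappa)$ has the eigenvalues $\pm i\beta_1,\pm i\beta_2$. Rules (a) and (b) give $\zeta\approx0$. By (\ref{2.8}), the function $\ell\cdot\hat\gamma-\p_rE_*$ is a slow linear form in $\zeta$ plus $O(\cE)$. Hence $\ell\cdot\hat\gamma\approx\p_rE_*$.

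It remains to average (\ref{7.6}) over the rotation about $P$. Choose a slow function $R_1(t)\in SO(3)$ with $R_1e_3=P/r$, for instance by parallel transport. Choose a smooth function $R_2(r,\kappa,\zeta)\in SO(3)$ with $R_2e_3=\hat\gamma$. The matrix $R_1^TQR_2$ fixes $e_3$, so
$$Q=R_1\,e^{\vartheta[e_3]}\,R_2^T$$
for some angle $\vartheta(t)$. Differentiating this relation and using (\ref{5.6}) and (\ref{5.7}), we find $\e\vartheta'=\Theta(r,\kappa,\zeta)+O(\e)$ for a smooth function $\Theta$. The Kirchhoff vector field vanishes at $\zeta=0$, so $\Theta(r,\kappa,0)=\Omega\cdot\hat\gamma=\alpha$ by (\ref{2.8}). Thus
\begin{equation}\label{7.8}
\e\vartheta'=\alpha+l\cdot\zeta+O(\cE+\e),
\end{equation}
with a slow vector $l$.

Let $k\in\{\pm1,\pm2\}$. By (\ref{7.7}) and (\ref{7.8}),
\begin{align*}
\e(e^{ik\vartheta}\zeta)'&=(N+ik\alpha)\,e^{ik\vartheta}\zeta+O(\cE+\e),\\
\e(e^{ik\vartheta})'&=ik\alpha\,e^{ik\vartheta}+ik\,l\cdot e^{ik\vartheta}\zeta+O(\cE+\e).
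\end{align*}
By (\ref{2.9}), $(N+ik\alpha)^{-1}$ and $\alpha^{-1}$ exist and are slow. The first equation, and then the second, give
\begin{equation}\label{7.9}
e^{ik\vartheta}\zeta\approx0,\qquad e^{ik\vartheta}\approx0 .
\end{equation}

Now consider the two terms in (\ref{7.6}) as functions of $\vartheta$. The vector $R_2^T(\Pi-\kappa\hat\gamma)$ is orthogonal to $e_3$, so the first term contains only the harmonics $e^{\pm i\vartheta}$. Replacing $Q$ by $Qe^{\theta[\hat\gamma]}$, with $P$ and $\Pi$ fixed, leaves $\gamma$ unchanged and adds $\theta$ to $\vartheta$. So $\hat\gamma\cdot\p_QW=\p_\vartheta W$. By (\ref{5.2}), $W$ is a trigonometric polynomial in $\vartheta$ of degree at most two. Thus neither term has a zeroth harmonic. All coefficients are smooth functions of $\zeta$ and of the slow quantities $r,\kappa,R_1,F,\nabla U$. Expanding them in $\zeta$, we get
$$\kappa'=\sum_{k=\pm1,\pm2}(c_k+c_k^1\cdot\zeta)\,e^{ik\vartheta}+O(\cE+\e),$$
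with slow $c_k$ and $c^1_k$. By (\ref{7.9}), $\kappa'\approx0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Consider first cases (ii) and (iii). We have
$$s=(\ell\cdot\hat\gamma)\frac Pr-\frac{P\times(P\times s)}{r^2}.$$
So (\ref{7.4}) and the two lemmas give
\begin{equation}\label{7.10}
s\approx\p_rE_*\,\frac Pr .
\end{equation}
By (\ref{5.5}) and (\ref{5.9}),
$$(\cE+\e\mathcal R)'=\Big(s-\p_rE_*\,\frac Pr\Big)\cdot F-\p_\kappa E_*\,\kappa'+O(\e)\approx0,$$
where the term with $\kappa'$ is absent in case (ii). This means that $\cE(t)\le C\e+C\int_0^t\cE$, and Gronwall's inequality gives $\cE\le C\e$. In case (iii), Lemma \ref{l7b} then gives $|\kappa-\kappa_0|\le C\e$ and $|\zeta|\le C\sqrt\e$. Now (\ref{7.3}) follows from (\ref{7.10}).

In all three cases, (\ref{5.5}) and (\ref{7.3}) show that $(h,P)$ satisfies the integral form of (\ref{2.10}) up to an error $O(\e)$. The right side of (\ref{2.10}) is Lipschitz in $(h,P)$ in the region (\ref{7.1}). Hence
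$$|h-\bar h|+|P-\bar P|\le C\e\qquad\text{on }[0,t_2].$$
For small $\e$, (\ref{7.1}) and (\ref{7.2}) thus hold with a margin, so $t_2=\tau^\e$. Moreover $\dist(h,\Sigma)\ge2\delta-C\e>\delta$ on $[0,\tau^\e]$. By Theorem \ref{t1}, $\tau^\e=T<T^\e$.
\end{proof}

Finally, we check that case (iii) applies to bodies without any symmetry.

\begin{prop}\label{p7}
Suppose that $\mu$ is simple, with unit eigenvector $\mathbf e$, and let $\sigma_0=\mathbf e\cdot B\mathbf e/\mu$. Then, for some $\sigma_1>0$, there is a non-resonant family on
$$\mathcal D=\{(r,\kappa):\ r>0,\ 0<|\kappa/r-\sigma_0|<\sigma_1\}.$$
\end{prop}

\begin{proof}
Since $K$ is quadratic, it suffices by scaling to take $r=1$. On the manifold $\{|\gamma|=1\}$ we can use $(\gamma,\Omega)$ as coordinates. By (\ref{7.5}), $K$ has a nondegenerate minimum there at $\gamma=\mathbf e$, $\Omega=0$. At this point $\ell=\mathbf e/\mu$ and $\kappa=\sigma_0$. The minimum stays nondegenerate after restriction to $\mathcal O_{1,\sigma_0}$, so the implicit function theorem gives a family $z_*(1,\kappa)$ for $\kappa$ near $\sigma_0$.

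Nondegeneracy also gives $E_*(1,\kappa)-E_*(1,\sigma_0)\ge C^{-1}(\kappa-\sigma_0)^2$. Thus $\alpha=\p_\kappa E_*$ has a simple zero at $\kappa=\sigma_0$. The frequencies $\beta_1,\beta_2$ are continuous and positive there. So (\ref{2.9}) holds when $|\kappa-\sigma_0|$ is small and nonzero.
\end{proof}

\end{document}
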